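\documentclass[prd,preprint,amsmath,amssymb]{revtex4-2}
\begin{document}

\title{Sharp bound on the coherence of neutrino oscillations
for arbitrary wave packets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The upper bound of Giunti and Kim on the coherence length of neutrino
oscillations is an order-of-magnitude estimate for Gaussian wave packets,
and it is known to fail for suitable detectors. We replace it with an
inequality that holds for any wave packet, pure or mixed, in quantum
mechanics and in field theory. Its only input is the pair of detected energy
spectra of the interfering mass eigenstates. If these are displaced by
$\xi\Delta m^2/2E$, the root-mean-square visibility, averaged on any distance
scale not smaller than $\Lambda=8\pi E^3/|\xi|(\Delta m^2)^2$, cannot exceed
$1/2$. Both the length and the value $1/2$ are optimal. We also obtain the
optimal bound for detectors that reduce the displacement, which interpolates
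between the conflicting conclusions found in the literature.
\end{abstract}

\maketitle

The distance over which neutrinos oscillate coherently depends on the wave
packets with which they are produced and detected
\cite{Nussinov,Kayser,GKL91}, and it grows with the accuracy of the energy
measurement \cite{KNW}. Giunti and Kim \cite{GK} (see also \cite{GKL98})
argued with Gaussian packets that this growth is limited by the need to
localize the process, and obtained
\begin{equation}
L^{\rm coh}\lesssim E\,(L^{\rm osc})^2 ,
\qquad
L^{\rm osc}=\frac{4\pi E}{\Delta m^2}.
\label{old}
\end{equation}
Beuthe \cite{Beuthe} then showed, in a Gaussian field-theoretical model, that
the coherence length can be made arbitrarily large by a long energy
measurement or in the stationary limit. The authors of \cite{CEM} also found
no maximal length. The treatments of general shapes in \cite{AS,Akhmedov}
lead again to an estimate like (\ref{old}), by identifying the length of a
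packet with its inverse momentum width. These works leave open whether any
bound holds for all shapes, what its value is, and what a detector must do to
evade it. In this report we answer these questions with an inequality whose
constants cannot be improved. Its derivation uses neither a Gaussian form nor
an expansion in the neutrino masses.

Consider a neutrino that propagates in vacuum and is detected at a distance
$L$ after a time $T$. The contribution of the mass eigenstate $\nu_a$ to the
amplitude has the form
\begin{equation}
A_a(L,T;\lambda)=\int dE\,\psi_a(E,\lambda)\,e^{-iET+ip_a(E)L},
\qquad
p_a(E)=\sqrt{E^2-m_a^2}.
\label{amp}
\end{equation}
The label $\lambda$ covers everything that is summed incoherently, such as
unobserved particles and the components of a mixed state. In the approach of
\cite{GK}, $\psi_a$ is the product of the production and detection wave
functions and $dp_a/dE$. In field theory Eq.~(\ref{amp}) holds at macroscopic
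distances, up to a common factor $1/L$, with $\psi_a$ given by the overlap of
the external states \cite{Beuthe}. We assume only that the spectra lie above
the neutrino masses and that $N_a=\sum_\lambda\int dE\,|\psi_a|^2$ is finite
and nonzero.

Since $T$ is not measured, the probability is integrated over it. Only equal
energies then interfere \cite{KNW,Stodolsky}, and
\begin{equation}
P_{\alpha\beta}(L)\propto\sum_{a,b}
U^*_{\alpha a}U_{\beta a}U_{\alpha b}U^*_{\beta b}\sqrt{N_aN_b}\,I_{ab}(L),
\label{prob}
\end{equation}
with $I_{aa}=1$. Fix a pair with $\Delta m^2=m_a^2-m_b^2>0$. The exact
oscillation wave number
\begin{equation}
x=\kappa(E)\equiv p_b(E)-p_a(E)=\frac{\Delta m^2}{p_a(E)+p_b(E)}
\end{equation}
is strictly decreasing in $E$, so we can use it in place of the energy. Let
$s_a(x)$, $s_b(x)$ and $\rho(x)$ be the densities in $x$ corresponding to
$\sum_\lambda|\psi_a|^2/N_a$, $\sum_\lambda|\psi_b|^2/N_b$ and
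$\sum_\lambda\psi_a\psi_b^*/\sqrt{N_aN_b}$. Thus $s_a$ and $s_b$ are the
normalized detected spectra, and by the Cauchy--Schwarz inequality
\begin{equation}
I_{ab}(L)=\int dx\,\rho(x)\,e^{-ixL},
\qquad
|\rho(x)|^2\le s_a(x)\,s_b(x).
\label{CS}
\end{equation}
We call $V(L)=|I_{ab}(L)|$ the visibility. For the packets of \cite{GK} it is
$\exp[-(L/L^{\rm coh})^2]$ times a constant localization factor.

For general packets $V$ need not decrease with $L$, and we shall see that it
can be close to one at any single distance. A bound must therefore refer to a
range of distances. We average on a scale $\ell$ around $L_0$ with the
Fej\'er weight, which is nonnegative and has unit integral on the real line:
\begin{equation}
\langle V^2\rangle_{\ell,L_0}=\int_0^\infty dL\,K_\ell(L-L_0)\,V(L)^2,
\qquad
K_\ell(L)=\frac{\ell\,\sin^2(\pi L/\ell)}{\pi^2L^2}.
\label{avg}
\end{equation}
We define the coherence length at visibility $V_0$ by
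\begin{equation}
\mathcal L(V_0)=\sup\left\{\ell:\
\langle V^2\rangle_{\ell,L_0}>V_0^2\ \text{for some }L_0\right\}.
\end{equation}
For $V=\exp[-(L/L^{\rm coh})^2]$ this is, by scaling, a multiple of
$L^{\rm coh}$ that depends only on $V_0$.

The physical input is that the kinematics of production gives different
energies to different mass eigenstates \cite{Winter}. We say that the spectra
have a \emph{gap} $\gamma>0$ with \emph{defect} $\epsilon$ if there is a
joint distribution of two variables $x_a$, $x_b$, with marginals $s_a$,
$s_b$, such that
\begin{equation}
\mathrm{Prob}\,(x_b-x_a\ge\gamma)\ge1-\epsilon ,
\qquad
\Lambda\equiv\frac{2\pi}{\gamma}.
\label{gap}
\end{equation}
The opposite ordering is treated in the same way, because $s_a$ and $s_b$
enter (\ref{CS}) symmetrically. The joint distribution is only a way of
comparing the two spectra. It places no condition on phases, on widths or on
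the purity of the state. A rigid displacement, $s_a(x)=s_b(x+\gamma)$, has
$\epsilon=0$.

To bound the average (\ref{avg}), divide the $x$ axis into bins
$J_n=[\,y+ng,\,y+(n+1)g\,)$ of width $g=2\pi/\ell$, and let $a_n$ and $b_n$
be the integrals of $s_a$ and $s_b$ over $J_n$. The Fourier transform of
$K_\ell$ is
\begin{equation}
\int dL\,K_\ell(L)\,e^{-i(x-x')L}=\left(1-\frac{|x-x'|}{g}\right)_+ ,
\label{tri}
\end{equation}
where $(z)_+=\max(z,0)$. This is the fraction of offsets $y\in[0,g)$ for
which $x$ and $x'$ fall in the same bin, as in Gallagher's lemma on
exponential sums \cite{Gallagher}. Extending the integral (\ref{avg}) to
negative $L$ can only increase it. Using (\ref{CS}) and the Cauchy--Schwarz
inequality in each bin, we find
\begin{equation}
\langle V^2\rangle_{\ell,L_0}
\le\int_0^g\frac{dy}{g}\sum_n
\left|\int_{J_n}dx\,\rho(x)\,e^{-ixL_0}\right|^2
\le\int_0^g\frac{dy}{g}\sum_n a_nb_n .
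\label{bins}
\end{equation}

Now let $\ell\ge\Lambda$, so that $g\le\gamma$. If $x_b$ lies in a bin with
index $\le m$ and $x_a$ in a bin with index $\ge m$, then $x_b-x_a<\gamma$.
By (\ref{gap}) these two events occur together with probability at most
$\epsilon$. Hence, for every $m$,
\begin{equation}
\sum_{n\le m}b_n+\sum_{n\ge m}a_n\le1+\epsilon .
\label{tails}
\end{equation}
Let $h$ be the largest of all the numbers $a_n$ and $b_n$. If $h=a_m$, then
\begin{equation}
\sum_na_nb_n\le h\sum_{n\le m}b_n+h\sum_{n>m}a_n
\le h\,(1+\epsilon-h)\le\frac{(1+\epsilon)^2}{4}.
\end{equation}
If $h=b_m$, the same result follows by splitting the sum into $n<m$ and
$n\ge m$. (For a rigid displacement by one bin this step reduces to a special
case of the Motzkin--Straus inequality \cite{MS65}.) We have thus proved our
main result. \emph{For any process of the form (\ref{amp}) whose spectra
satisfy (\ref{gap}),}
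\begin{equation}
\langle V^2\rangle_{\ell,L_0}\le\left(\frac{1+\epsilon}{2}\right)^2
\quad\text{for all $L_0$ and all }\ell\ge\Lambda,
\qquad\text{that is,}\qquad
\mathcal L\!\left(\frac{1+\epsilon}{2}\right)\le\Lambda .
\label{main}
\end{equation}
This also gives a bound without averaging. The weight $K_\Lambda$ has
integral at most $4\Lambda/\pi^2d$ outside $[-d/2,d/2]$. So if
$V\ge V_0>(1+\epsilon)/2$ throughout an interval of length $d$, then
\begin{equation}
d\le\frac{4\Lambda}{\pi^2}
\left[1-\frac{(1+\epsilon)^2}{4V_0^2}\right]^{-1}.
\end{equation}

Neither constant in (\ref{main}) can be improved. Take pure states made of
lines of a common profile at $x_n=x_0+n\gamma$, with positive amplitudes and
with intensities $a_n$ and $b_n$. As the lines become narrow,
\begin{equation}
V(L)\to\Big|\sum_n\sqrt{a_nb_n}\,e^{-in\gamma L}\Big|
\end{equation}
uniformly on bounded intervals, and the averages (\ref{avg}) converge as
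well. The two-line packet $(b_0,b_1)=(a_{-1},a_0)=(\frac12,\frac12)$ has
$\epsilon=0$ and gives $V=1/2$ at all distances. Therefore no
shape-independent bound on $\mathcal L(V_0)$ exists for $V_0<1/2$. The
three-line packet
$(b_0,b_1,b_2)=(a_{-1},a_0,a_1)=(\frac14,\frac12,\frac14)$ also has
$\epsilon=0$, and gives
\begin{equation}
V^2=\frac{1+\cos\gamma L}{4}.
\label{three}
\end{equation}
Let $L_0$ run through large multiples of $\Lambda$, so that negative $L$
carries vanishing weight. By (\ref{tri}) the average tends to
$(2-\ell/\Lambda)/4$, which exceeds $1/4$ for every $\ell<\Lambda$.

For $0<\epsilon<1$ put $V_0=(1+\epsilon)/2$ and take
\begin{equation}
(b_0,b_1)=(V_0,\,1-V_0),
\qquad
(a_{-1},a_0,a_1)=(1-V_0,\,V_0-t,\,t),
\qquad 0\le t\le\epsilon .
\label{eps}
\end{equation}
Condition (\ref{gap}) holds, because lines $0$ and $1$ of $\nu_b$ can be
paired with lines $-1$ and $0$ of $\nu_a$, each with probability $1-V_0$. For
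$t=0$ we have $V=V_0$ at all distances. For $\ell<\Lambda$ the average tends,
as before, to
\begin{equation}
V_0^2-\epsilon t
+2\left(1-\frac{\ell}{\Lambda}\right)\sqrt{V_0(1-V_0)(V_0-t)\,t}\,,
\end{equation}
which exceeds $V_0^2$ for small $t>0$. Hence, for every $0\le\epsilon<1$, the
supremum of $\mathcal L(V_0)$ over all packets satisfying (\ref{gap}) is
exactly $\Lambda$ at $V_0=(1+\epsilon)/2$, and it is infinite for any smaller
$V_0$.

Let us apply this to the setting of \cite{GK}. There the packets are narrow
and relativistic, and they have a common shape centered at the energies
$E_a\simeq E+\xi m_a^2/2E$, where $\xi$ is fixed by the production process.
To this accuracy $\kappa$ is linear in the energy, with slope
$-\Delta m^2/2E^2$. The spectra are then rigidly displaced whatever the
common shape may be, so that $\epsilon=0$ and
$\gamma=|\xi|(\Delta m^2)^2/4E^3$. The estimate (\ref{old}) is replaced by
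the optimal bound\footnote{The localization factor in Eq.~(13) of the preprint
\cite{GK} is printed with $(1-\xi)^2$. Integrating Eq.~(10) of that paper
over $T$ gives $\xi^2$, in agreement with the dependence on $\xi$ found
here.}
\begin{equation}
\mathcal L(1/2)\le\Lambda
=\frac{E\,(L^{\rm osc})^2}{2\pi|\xi|}
=\frac{8\pi E^3}{|\xi|\,(\Delta m^2)^2}.
\label{new}
\end{equation}

In \cite{GK} the detection packet is assumed to follow the mean momentum of
each mass eigenstate. We now drop this assumption and derive (\ref{gap}) from
energy-momentum conservation in three dimensions. Let the source have an
arbitrary amplitude $\Phi(Q)$ for its total four-momentum $Q$; this includes
its wave function and its line shape. It emits a neutrino of four-momentum
$P_a=(E,0,0,p_a)$ toward the detector, together with an unobserved recoil
particle of mass $\mu$ and four-momentum $k$. The detector is stationary and
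at rest, with efficiency $\eta_a(E)$ for $\nu_a$. If $\mathcal M_a$ is the
production matrix element, the detected energy spectrum is proportional to
\begin{equation}
\eta_a(E)\int\frac{d^3k}{2k^0}\,|\mathcal M_a|^2\,|\Phi(k+P_a)|^2 .
\label{spec}
\end{equation}
For a mixed source, $|\Phi|^2$ is replaced by the diagonal of the density
matrix.

Write $u=k_z/k^0$ and $v_a=p_a/E$. We consider a region $\Omega$ of values of
$Q$ above threshold, in which the neutrino outruns the recoil, $u<v_a$, and
$u$ has a fixed sign and stays away from zero. At fixed $Q$ the energy
$E+k^0$ is a convex function of $p_a$ with derivative $v_a-u$. Energy
conservation therefore has a unique solution $E_a(Q)$ with $u<v_a$. Since
$d^4Q=(1-u/v_a)\,dE\,d^3k$, the spectrum (\ref{spec}) is the distribution of
$E_a(Q)$ when $Q$ is drawn with weight $w_a(Q)|\Phi(Q)|^2$, where
\begin{equation}
w_a=\frac{\eta_a\,|\mathcal M_a|^2}{2\,(k^0-k_z/v_a)} .
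\end{equation}
Varying the neutrino mass at fixed $Q$, the two mass-shell conditions give
$dE=u\,dp_a$ and $E\,dE-p_a\,dp_a=dm_a^2/2$. Hence, exactly,
\begin{equation}
\frac{\partial E_a}{\partial m_a^2}=\frac{\xi}{2E_a},
\qquad
\xi=\frac{u}{u-v_a}.
\label{xi}
\end{equation}
Thus $E_a(Q)-E_b(Q)$ has a fixed sign, and we take
\begin{equation}
\gamma=\inf_{Q\in\Omega}\big|\kappa(E_b(Q))-\kappa(E_a(Q))\big| .
\end{equation}

Condition (\ref{gap}) is now obtained by pairing events that have the same
$Q$. Let $r$ be the ratio of the two normalized distributions of $Q$ on
$\Omega$. Pairing their common part leaves unpaired a probability equal to
the mean of $(r-1)_+$, taken with respect to the distribution in the
denominator. The ratio $r$ has mean one and lies in an interval
$[r_0,Rr_0]$, where
\begin{equation}
R=\frac{\sup_\Omega\,(w_a/w_b)}{\inf_\Omega\,(w_a/w_b)} .
\end{equation}
For $R=1$ nothing is left unpaired. For $R>1$, bounding the convex function
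$(r-1)_+$ by its chord gives\footnote{We take $\Omega$ to contain all the
events. Otherwise the larger of the fractions of $\nu_a$ and $\nu_b$ events
outside it, due for example to Breit--Wigner tails, is added to $\epsilon$.}
\begin{equation}
\epsilon\le\frac{(Rr_0-1)(1-r_0)}{(R-1)\,r_0}
\le\frac{\sqrt R-1}{\sqrt R+1}.
\end{equation}
Inserting this in (\ref{main}), we obtain for every state of the source
\begin{equation}
\sqrt{\langle V^2\rangle_{\ell,L_0}}\le\frac{\sqrt R}{1+\sqrt R}
\qquad(\ell\ge\Lambda).
\label{R}
\end{equation}
This bound is also optimal. If the two-line packet is seen with efficiencies
in the ratio $1:\sqrt R:1$ at $x_{-1},x_0,x_1$, one gets (\ref{eps}) with
$t=0$ and $V_0=\sqrt R/(1+\sqrt R)$. The two-line packet is emitted by a
source in a superposition of $Q=k+P_a$ and $Q=k+P_b$, with the same $k$ and
$E$. Such a source is a standing wave of period $L^{\rm osc}$.

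Equation (\ref{R}) connects the conclusions of \cite{GK} and \cite{Beuthe}.
If the efficiency and the matrix element change negligibly from $\nu_a$ to
$\nu_b$, then $R\simeq1$ and the limit (\ref{new}) applies. To keep a
root-mean-square visibility $V_0>1/2$ on scales beyond $\Lambda$, one needs
\begin{equation}
R\ge\left(\frac{V_0}{1-V_0}\right)^2 .
\end{equation}
For a smooth matrix element, this means that the selection of events must
change appreciably across the energy splitting $|\xi|\Delta m^2/2E$. The long
energy measurement of \cite{Beuthe} does so, and corresponds to
$R\to\infty$. The other way out is $u\to0$, as for an infinitely heavy
source, which sends $\Lambda$ to infinity.

For a parent of finite mass $M$ decaying at rest, Eq.~(\ref{xi}) gives
$\xi=E/M$. To leading order in the neutrino masses and in the spread of $Q$,
\begin{equation}
\Lambda=\frac{M\,(L^{\rm osc})^2}{2\pi},
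\qquad
\frac{\Lambda}{L^{\rm osc}}=\frac{M^2-\mu^2}{\Delta m^2}.
\end{equation}
This limits the number of oscillations with root-mean-square visibility above
$1/2$ that a detector with $R\simeq1$ can see, whatever the shape of the
parent's wave function. It is a limit of principle: for $\pi\to\mu\nu$ and
$\Delta m^2=2.5\times10^{-3}\,{\rm eV}^2$ the number is about
$3\times10^{18}$.

More can be said when the displacement is rigid, as in the setting of
\cite{GK}. Then $s_b(x)=s(x)$ and $s_a(x)=s(x+\gamma)$, and for a pure state
$I_{ab}$ is a section of the ambiguity function of radar theory
\cite{Woodward}. For $0\le y<\gamma$ and $j=0,1,2,3$ define
\begin{equation}
z_j(y)=\sum_{n\equiv j\ ({\rm mod}\ 4)}\rho(y+n\gamma)\,e^{-i(y+n\gamma)L},
\qquad
q_j(y)=\sum_{n\equiv j\ ({\rm mod}\ 4)}s(y+n\gamma).
\end{equation}
Equation (\ref{CS}) gives $|z_j|^2\le q_jq_{j+1}$, with $q_4=q_0$. Moreover,
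for $m=0,1,2,3$,
\begin{equation}
I_{ab}(L+m\Lambda/4)=\int_0^\gamma dy\,e^{-iym\Lambda/4}
\sum_{j=0}^3(-i)^{mj}z_j(y).
\end{equation}
Regarded as a vector with components labeled by $m$, the integrand has
squared norm
\begin{equation}
4\sum_j|z_j|^2\le4\,(q_0+q_2)(q_1+q_3)\le\Big(\sum_jq_j\Big)^2 .
\end{equation}
Since $\int_0^\gamma dy\sum_jq_j=1$, the triangle inequality yields the sum
rule
\begin{equation}
\sum_{m=0}^3V(L+m\Lambda/4)^2\le1 .
\label{four}
\end{equation}
It is saturated by both the two-line and the three-line packet. It implies
that the unweighted mean of $V^2$ over any interval of length $\Lambda$ is at
most $1/4$. It also implies that $V>1/2$ cannot hold throughout a closed
interval of length $3\Lambda/4$.

High visibilities are controlled by two distances $L$ and $L+d$, with
$0\le d\le\Lambda$. Put $\varphi=\pi d/\Lambda$. Aligning the phases of the
two interference terms shows that, for some $\theta$,
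\begin{equation}
V(L)+V(L+d)\le2\int dx\,\sqrt{s(x)\,s(x+\gamma)}\;|\cos(z/2)|,
\qquad z=xd-\theta .
\end{equation}
The function $\chi(x)=\frac12\sin(z-\varphi)$ obeys the identity
\begin{equation}
[1+\chi(x+\gamma)]\,[1-\chi(x)]-(1+\sin\varphi)\cos^2\frac z2
=\frac14(\cos z+\sin\varphi-1)^2\ge0 .
\end{equation}
By the inequality of arithmetic and geometric means, the integrand times
$\sqrt{1+\sin\varphi}$ is therefore at most
$\frac12[1+\chi(x+\gamma)]\,s(x+\gamma)+\frac12[1-\chi(x)]\,s(x)$. The
integral of this expression is one, so
\begin{equation}
V(L)+V(L+d)\le\frac{2}{\sqrt{1+\sin(\pi d/\Lambda)}} .
\label{two}
\end{equation}
This is a version, suited to our hypothesis on the spectra, of the known
uncertainty relations for two displacement operators \cite{MassarSpindel,RTW}.

It is asymptotically saturated by Gaussian packets with a quadratic phase.
Take the amplitudes $f(x)$ for $\nu_b$ and $f(x+\gamma)$ for $\nu_a$, with
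\begin{equation}
f(x)\propto\exp\left[-\frac{(x-x_0)^2}{4\sigma^2}
+\frac{iL_0(x-x_0)^2}{2\gamma}\right],
\qquad
V=\exp\left[-\frac{\gamma^2}{8\sigma^2}
-\frac{\sigma^2(L-L_0)^2}{2}\right].
\end{equation}
For $\sigma\gg\gamma$ the visibility is nearly one at the arbitrary distance
$L_0$, as announced above. For $\sigma^2=\gamma/d$ it is at least
$e^{-\gamma d/4}$ on an interval of length $d$.

Let $d_{\max}(V_0)$ be the supremum, over all rigidly displaced packets, of
the lengths of the intervals on which $V\ge V_0$. The examples and the bounds
(\ref{four}) and (\ref{two}) give
\begin{align}
&d_{\max}=\infty, && V_0<\tfrac12,\nonumber\\
&\frac2\pi\arccos(\sqrt2\,V_0)\le\frac{d_{\max}}{\Lambda}\le\frac34,
&& \tfrac12<V_0\le\tfrac1{\sqrt2},\label{dmax}\\
&\frac2\pi\ln\frac1{V_0}\le\frac{d_{\max}}{\Lambda}
\le\frac1\pi\arcsin\left(\frac1{V_0^2}-1\right),
&& \tfrac1{\sqrt2}<V_0<1 .\nonumber
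\end{align}
The lower bound in the second line comes from (\ref{three}). As $V_0\to1$ the
two sides of the last line agree, and
$d_{\max}\simeq(2/\pi)(1-V_0)\Lambda$. This is twice the best value reached
by the real Gaussian packets of \cite{GK}, for which $L_0=0$. We have not
determined $d_{\max}$ exactly at intermediate visibilities.

Finally, with three massive neutrinos the three pairs cannot all saturate
(\ref{main}). In the setting of \cite{GK} the energy of $\nu_a$ is $E_a+e$,
where the offset $e$ has the same distribution for all $a$. Let
$\delta_1<\delta_2<\delta_3=\delta_1+\delta_2$ be the three differences
$|E_a-E_b|$. We assume $\delta_2\ge3\delta_1$, as is true for the measured
mass splittings. Let $\Lambda_1$ be the length (\ref{new}) for the smallest
splitting, and take $\ell\ge3\Lambda_1$. For each pair, the bins in
(\ref{bins}) then have energy width at most $\delta_1/3$. The average of
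$V_{ab}^2$ is thus at most the probability that two independent offsets
satisfy $|E_a+e-E_b-e'|<\delta_1/3$.

Call $e$ and $e'$ adjacent, of type $i$, if $|e-e'|$ differs from $\delta_i$
by less than $\delta_1/3$. The three types are mutually exclusive. By the
symmetry $e\leftrightarrow e'$, the sum of the three averages is at most half
the probability of adjacency. For three mutually adjacent points, the types
$i,j$ of the consecutive gaps and the type $l$ of the outer pair satisfy
$|\delta_i+\delta_j-\delta_l|<\delta_1$. This forces $\{i,j\}=\{1,2\}$ and
$l=3$. Four points $e_1<e_2<e_3<e_4$ cannot be mutually adjacent, since
$e_3-e_1$ would be of type $3$ in the triple $(e_1,e_2,e_3)$ and of type $1$
or $2$ in $(e_1,e_3,e_4)$.

By Tur\'an's theorem \cite{Turan}, a graph on $n$ vertices with no four
mutually adjacent ones has at most $n^2/3$ edges. Applying it to $n$
independent offsets and letting $n\to\infty$ shows that the probability of
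adjacency is at most $2/3$. Therefore
\begin{equation}
\langle V_{21}^2+V_{31}^2+V_{32}^2\rangle_{\ell,L_0}\le\frac13
\qquad(\ell\ge3\Lambda_1),
\end{equation}
in place of the value $3/4$ allowed by the separate bounds. The constant is
optimal. Three equally intense narrow lines at $e=E-E_a$, $a=1,2,3$, give
$V_{ab}=1/3$ for every pair.

In conclusion, the coherence of time-integrated neutrino oscillations in
vacuum is limited by the displacement between the detected spectra of the
mass eigenstates, independently of the shape and purity of the wave packets.
The limit is given by Eq.~(\ref{main}), whose length and visibility threshold
are both optimal. In the setting of Giunti and Kim it gives the coherence
length $E(L^{\rm osc})^2/2\pi|\xi|$ at visibility $1/2$, and below that
visibility no shape-independent bound exists. A detector can keep a higher
visibility over a longer range only by resolving the kinematic difference
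between the mass eigenstates, and Eq.~(\ref{R}) gives the most that it can
gain.

\end{document}
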